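\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\U}{{\cal U}}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\it Proof}: }
\newcommand{\qed}{\hspace*{\fill}Q.E.D.\par\bigskip}
\title{\large\bf Projective Distance Functions of Constant Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hilbert's Fourth Problem asks for the distance functions for which segments are shortest paths. Shen expressed the $x$-analytic projective Finsler metrics of constant curvature by a power series. We prove his formula with no differentiability assumption. We suppose only that, on each line, arc length is continuous and congruent quadruples have equal cross ratios. This forces the curvature to be constant, and the series to converge, when tested against polynomials on the unit sphere, in an explicit ball. The radius is exact in nonpositive curvature. In positive curvature the metric is automatically analytic, and the maximal domains of its equation are precisely the convex domains. We also list all solutions defined on the whole of $\R^n$.
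\end{abstract}

\section{Introduction}

Hilbert's Fourth Problem concerns distance functions on a convex domain in $\R^n$, reversible or not, for which segments are shortest paths. Differentiability is no part of the question; see \cite{Po,Sz}. The solutions of constant curvature, however, have mostly been studied in the smooth category, where they come from a projective Finsler metric $F$ with flag curvature ${\bf K}$. This study began with Funk \cite{Fk} and Berwald \cite{Be}. Bryant \cite{Br1,Br2} related the case ${\bf K}=1$ to complex hypersurfaces, and showed that the metrics defined on the whole sphere come from quadrics.

Shen \cite{Sh} proved that a projective Finsler metric with ${\bf K}=\lambda$ which is analytic in $x$ is given by
\begin{equation}\label{series}
F(x,y)=\sum_{m=0}^\infty\frac1{m!}\,(x\cdot\pa_y)^m\Psi_m(y),\qquad
\Psi_m=\frac\psi2\int_{-1}^1(\varphi+s\e\psi)^m\,ds .
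\end{equation}
Here $\e=\sqrt{-\lambda}$, and $\psi$, $\varphi$ are the values at $x=0$ of $F$ and of its projective factor $P$. He left the domain of convergence undetermined, and constructed smooth solutions from implicit equations. Li \cite{Li} proved that these equations give all smooth solutions with ${\bf K}\le0$, and Li and Zhao \cite{LZ} classified the forward complete ones. Recently Li, Liu and Zhang \cite{LLZ} showed that smooth solutions with ${\bf K}=1$ are analytic. They also found the maximal domain of the implicit equations when ${\bf K}\le 0$.

In this paper we establish (\ref{series}) for distance functions. Let $d$ be a projective distance function on a convex domain $\U$. An {\it oriented chord} is the intersection of $\U$ with an oriented line. Our hypothesis involves one chord at a time.

\medskip
\noindent{\bf (C)} {\it On every oriented chord the arc length is continuous, and two increasing quadruples of points with the same three consecutive distances have the same cross ratio.}
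\medskip

By Lemma \ref{chordlem}, (C) holds exactly when the derivative $F(x,y)$ of arc length along each chord exists and satisfies
\begin{equation}\label{chord}
F(x+ty,y)=\frac{F}{(1-tP)^2+\lambda t^2F^2},
\end{equation}
where $F>0$ and $P$ are evaluated at $(x,y)$, and $\lambda$ depends on the chord. We call $\lambda$ the {\it curvature} of the chord. For a smooth metric, (C) says that ${\bf K}$ is constant along each geodesic, and then $\lambda={\bf K}$. It also holds for all norms, and for the Funk and Hilbert metrics of all bounded convex domains. We write $S$ for the Euclidean unit sphere in $\R^n$.

\begin{thm}\label{main}
Let $d$ be a projective distance function satisfying {\rm (C)} on a convex domain $\U\subset\R^n$, where $n\ge2$ and $0\in\U$. Then $F$ and $P$ are continuous, $F$ is convex in $y$, and all chords have the same curvature $\lambda$. Put $\psi=F(0,\cdot)$, $\varphi=P(0,\cdot)$, and define $R\in(0,\infty]$ by
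\[
1/R=\max_{y\in S}\,\max_\pm\,|\varphi(y)\pm\e\psi(y)| .
\]
\begin{enumerate}
\item[(a)] Formula {\rm (\ref{series})} holds for $x\in\U$, $|x|<R$, in the following sense. If $g=N(y)|y|^{-n-1-k}$, with $N$ a homogeneous polynomial of degree $k$, then
\begin{equation}\label{weak}
\int_SF(x,y)g(y)\,dS=\sum_{m=0}^\infty\frac{(-1)^m}{m!}\int_S\Psi_m\,(x\cdot\pa_y)^mg\,dS .
\end{equation}
The series converges absolutely for all $|x|<R$, and the left side is real analytic on all of $\U$.
\item[(b)] If $\lambda\le0$, every ball about $0$ contained in $\U$ has radius at most $R$. The radius $R$ is exact: for $N=1$ the series converges on no larger ball.
\item[(c)] If $\lambda>0$, then $F$ and $P$ are real analytic for $y\ne0$, and {\rm (\ref{series})} converges uniformly for $y\in S$ and $x$ near $0$.
\end{enumerate}
\end{thm}

Formula (\ref{weak}) is (\ref{series}) multiplied by $g$ and integrated by parts. It determines $F(x,\cdot)$, because polynomials are dense in $C(S)$. Some such interpretation is unavoidable, as Example \ref{cube} shows. Theorem \ref{nonpos} describes the pairs $\{\psi,\varphi\}$ that occur for $\lambda\le0$. For $\lambda>0$ we do not determine the exact radius of convergence, but we do determine which domains of existence occur.

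Let $\HH$ be the upper half-plane. A {\it solution over} an open set $\Omega\subset\R^n$ will mean a $C^1$ function $H:\Omega\times(\R^n\setminus\{0\})\to\HH$, positively homogeneous of degree one in $y$, with
\begin{equation}\label{burgers}
H_{x^k}=HH_{y^k}.
\end{equation}
The projective Finsler metrics with ${\bf K}=1$ are the strongly convex functions $F=\im H$, and then $P=\re H$ \cite{Sh}. In this case \cite{LLZ} gives only a conditional continuation criterion.

\begin{thm}\label{hull}
Let $n\ge2$. A solution over a connected open set extends to a largest connected open set, and this set is convex. Conversely, every convex domain is the largest domain of a solution for which $\im H$ is a Finsler metric throughout.
\end{thm}

The extension preserves the positivity of $F$, but not always its convexity; see Example \ref{rot}. Finally we treat $\U=\R^n$, with no assumption at infinity.

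\begin{thm}\label{entire}
Let $d$ be a projective distance function on $\R^n$, $n\ge2$, satisfying {\rm (C)}. Then either $d(p,q)=\psi(q-p)$ for a possibly nonsymmetric norm $\psi$, or, after rescaling $d$,
\begin{equation}\label{quadric}
F=\im H,\qquad Q(H,\,y+Hx)=0,\qquad H\in\HH,
\end{equation}
where $Q$ is a quadratic form on $\C^{n+1}$ with no nontrivial real zero. Up to a constant factor and a real linear change of variables,
\[
Q=\sum_{j=0}^ne^{ia_j}Z_j^2,\qquad -\frac\pi2<a_0\le\dots\le a_n<\frac\pi2 .
\]
Such a form occurs if and only if
\begin{equation}\label{range}
2a_n-a_0-a_1\le\pi,\qquad a_{n-1}+a_n-2a_0\le\pi .
\end{equation}
The metric then extends analytically to the sphere $\mathbb S^n$. The extension is strongly convex if and only if both inequalities are strict.
\end{thm}

Li and Zhao \cite{LZ} extend a metric with ${\bf K}=1$ from $\R^n$ to the sphere under the assumption that it extends to a Finsler metric on the closed hemisphere. This assumption is not removed in \cite{LLZ}. Theorem \ref{entire} shows that the analytic extension always exists, and says exactly when it loses strong convexity. By Theorem \ref{hull}, no other convex domain has this rigidity.

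\bigskip
\noindent{\bf Note}: Condition (C) is a local form of the property by which Busemann \cite{Bu} characterized the Hilbert and Minkowski geometries among complete spaces. In the smooth case, with $\lambda$ constant, the identities of Lemma \ref{key} are Shen's. Reading them as a transport equation follows the kinetic formulation of conservation laws \cite{LPT}; compare also \cite{Da}. The complex curve of Lemma \ref{curve} goes back to Funk and Bryant. Contour integrals like (\ref{residue}) occur in \cite{DH}. The passage from triangles to convex hulls follows the proof of Bochner's tube theorem in \cite{Ho}, and the averaging over lines in Section 7 is in the spirit of \cite{MSS}.

\section{Preliminaries}

Throughout, $n\ge2$ and $\U\subset\R^n$ is a convex open set containing $0$. A {\it distance function} $d:\U\times\U\to[0,\infty)$ vanishes exactly on the diagonal and satisfies the triangle inequality. It is {\it projective} if $d(p,r)=d(p,q)+d(q,r)$ whenever $q\in[p,r]$. We put $D=y^k\pa/\pa x^k$. Distributions in $(x,y)$ are taken on the connected set $\U\times(\R^n\setminus\{0\})$.

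For a smooth projective Finsler metric, $DF=2PF$ and ${\bf K}F^2=P^2-DP$ \cite[\S3]{Sh}. Hence $v(t)=1/F(x+ty,y)$ satisfies $v'^2-2vv''=-4{\bf K}$. So ${\bf K}$ is constant on a chord if and only if $v'''=0$, and then (\ref{chord}) holds with $\lambda={\bf K}$.

We need Hamel's criterion \cite{Ha} for continuous metrics. The smoothing device in the proof is classical; compare \cite{Po}.

\begin{lem}\label{hamel}
Let $F$ be continuous on $\U\times\R^n$, and convex and positively homogeneous of degree one in $y$. Then $d(p,q)=\int_0^1F(p+t(q-p),q-p)\,dt$ satisfies the triangle inequality if and only if, as distributions,
\begin{equation}\label{ham}
(DF)_{y^k}=2F_{x^k}.
\end{equation}
\end{lem}

\pf Both conditions are invariant under affine maps, and are preserved by averages and locally uniform limits. Average $F(Ax+b,Ay)$ against a smooth probability density concentrated near $(A,b)=(I,0)$. The result is smooth for $y\ne0$, since the affine group is transitive on nonzero tangent vectors. It is convex in $y$, and it approximates $F$ over any relatively compact convex subdomain. So we may assume that $F$ is smooth. Then (\ref{ham}) reads $D(F_{y^k})=F_{x^k}$.

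If the triangle inequality holds, segments minimize length among polygons, hence among $C^1$ curves. Their Euler--Lagrange equation is (\ref{ham}). Conversely, (\ref{ham}) gives, for $q\ne p$,
\[
\pa_qd(p,q)=\int_0^1(tF_x+F_y)\,dt=\int_0^1\frac d{dt}(tF_y)\,dt=F_y(q,q-p).
\]
By convexity, $F_y(q,q-p)\cdot u\le F(q,u)$ for all $u$. Integrating along a segment $[q,r]$ that misses $p$ gives $d(p,r)-d(p,q)\le d(q,r)$. The remaining cases follow by continuity.
\qed

\section{Projective Distance Functions}

Let $d$ be projective. On the oriented chord $x+ty$, the arc length is the strictly increasing function $s(t)$ with $s(0)=0$ and $d(x+t_1y,x+t_2y)=s(t_2)-s(t_1)$ for $t_1\le t_2$.

\begin{lem}\label{chordlem}
Condition {\rm (C)} holds on a chord if and only if $s'=1/v$, where $v$ is a polynomial of degree at most two that is positive on the chord.
\end{lem}

\pf Put $M_h=s^{-1}\circ(s+h)$. If $s'=1/v$, then $M_h$ is the flow of the vector field $v\,\pa_t$. This flow consists of M\"obius maps, so (C) holds.

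Conversely, assume (C) and fix a compact interval in the chord. For small $h$, the map $M_h$ preserves cross ratios there, so it is the restriction of an element of ${\rm PSL}_2(\R)$. This element depends continuously on $h$, and $M_{h+k}=M_hM_k$. A continuous local one-parameter subgroup has the form $\exp(hA)$. Thus $M_h$ is the flow of $v\,\pa_t$ for a polynomial $v$ of degree at most two. The function $s^{-1}$ is an increasing integral curve of this field, so $v>0$ and $s'=1/v$. This identity shows that $v$ does not depend on the interval.
\qed

From now on we assume (C). We define $F$, $P$ and $\lambda$ at $(x,y)$ by
\[
v(t)=\frac{(1-tP)^2+\lambda t^2F^2}{F}.
\]
This gives (\ref{chord}). The functions $F$ and $P$ are positively homogeneous of degree one in $y$, and we let them vanish at $y=0$. The discriminant of $v$ is $-4\lambda$, so $\lambda$ depends only on the oriented chord. Multiplying $d$ by $c>0$ divides $\lambda$ by $c^2$.

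\begin{lem}\label{cont}
The functions $F$, $P$, $\lambda$ are continuous for $y\ne0$, and $F$ is convex in $y$.
\end{lem}

\pf We first show that $q_j\to p$ implies $d(p,q_j)\to0$ and $d(q_j,p)\to0$. We use induction on the dimension of an affine subspace $E$ containing these points. For a line, this is part of (C). In general we may pass to a subsequence and assume that the direction of $q_j-p$ tends to a unit vector $u$. Let $b=p+\delta u$ with $\delta>0$ small, and let $E'$ be the hyperplane of $E$ through $b$ orthogonal to $u$. The ray from $p$ through $q_j$ meets $E'$ at a point $b_j\to b$, and $q_j\in[p,b_j]$ for large $j$. Hence
\[
d(p,q_j)\le d(p,b_j)\le d(p,b)+d(b,b_j)\longrightarrow d(p,b).
\]
Now let $\delta\to0$. The same argument applies to $d(q_j,p)$. By the triangle inequality, $d$ is continuous.

The map $M_h=\exp(hA(x,y))$ is determined by the images of three points, so it is continuous in $(h,x,y)$. Near a given $(x,y)$ there is therefore $h_0>0$ such that the whole arc $M_h$, $0\le h\le h_0$, lies in a small neighborhood of the identity. Then $h_0A=\log M_{h_0}$ is continuous. So the coefficients of $v$ are continuous, and hence so are $F$, $P$, $\lambda$.

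Finally, divide
\[
d(x,x+ty+ty')\le d(x,x+ty)+d(x+ty,x+ty+ty')
\]
by $t$ and let $t\to0^+$. By the continuity of $F$, we get $F(x,y+y')\le F(x,y)+F(x,y')$.
\qed

Put $\e=\sqrt{-\lambda}$, with $\e=i\sqrt\lambda$ if $\lambda>0$, and put $H_\pm=P\pm\e F$. For a function $f(w)$ define
\[
\langle f\rangle(x,y)=\frac F2\int_{-1}^1f(P+s\e F)\,ds,\qquad \psi_m=\langle w^m\rangle .
\]
The $\psi_m$ are continuous and positively homogeneous of degree $m+1$, and $\psi_m(0,y)=\Psi_m(y)$. The next lemma is the basis of all that follows.

\begin{lem}\label{key}
For every polynomial $f$ we have, as distributions,
\begin{equation}\label{moment}
\langle f\rangle_{x^k}=\langle wf\rangle_{y^k}.
\end{equation}
\end{lem}

\pf For small $t$, (\ref{chord}) can be written as $F(x+ty,y)=\langle(1-tw)^{-2}\rangle$. Thus $D^mF=(m+1)!\,\psi_m$. These derivatives along lines are continuous, so they are also the distributional derivatives. Equation (\ref{ham}) holds by Lemmas \ref{hamel} and \ref{cont}. Apply $D^m$ to it, using $D^m\pa_{y^k}=\pa_{y^k}D^m-m\,\pa_{x^k}D^{m-1}$. We obtain
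\[
(D^{m+1}F)_{y^k}=(m+2)(D^mF)_{x^k}.
\]
This is (\ref{moment}) for $f=w^m$.
\qed

\begin{prop}\label{schur}
The curvature $\lambda$ is constant.
\end{prop}

\pf Near a point where $\lambda\ne0$, the functions $H_+$ and $H_-$ take values in two disjoint closed discs. Applied to $f''$, identity (\ref{moment}) reads
\[
\pa_{x^k}\Big(\frac1\e\big[f'\big]_{H_-}^{H_+}\Big)=\pa_{y^k}\Big(\frac1\e\big[wf'-f\big]_{H_-}^{H_+}\Big).
\]
By Runge's theorem, this remains true for every $f$ holomorphic near the union of the discs. Taking $f=0$ near the second disc gives
\begin{equation}\label{split}
\pa_{x^k}\frac{f'(H_+)}\e=\pa_{y^k}\frac{H_+f'(H_+)-f(H_+)}\e .
\end{equation}
The choice $f=1$ gives $(1/\e)_{y^k}=0$, and the choice $f=w$ gives $(1/\e)_{x^k}=0$. So every level set $\{\lambda=c\}$ with $c\ne0$ is open. It is also closed, and the claim follows by connectedness.
\qed

\section{Summing the Series}

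In this section we prove Theorem \ref{main}(a). Let $g$ be smooth on $\R^n\setminus\{0\}$ and positively homogeneous of degree $-n-1-m$. Test $(\psi_m)_{x^k}=(\psi_{m+1})_{y^k}$ in the variable $y$ against $g(y)\beta(|y|)$, where $\beta\in C_c^\infty(0,\infty)$ and $\int\beta\,dr/r=1$. In polar coordinates, the term containing $\beta'$ is a multiple of $\int\beta'\,dr=0$. Therefore
\[
\pa_{x^k}\int_S\psi_m\,g\,dS=-\int_S\psi_{m+1}\,g_{y^k}\,dS .
\]
The right side is continuous in $x$, so this holds classically.

Now let $g$ be as in Theorem \ref{main}, and put $I(x)=\int_SFg\,dS$. By induction, $I$ is smooth and
\begin{equation}\label{deriv}
(u\cdot\pa_x)^mI(x)=(-1)^m\int_S\psi_m(x,y)\,(u\cdot\pa_y)^mg\,dS .
\end{equation}
Let $y\in S$, and let $\theta$ be the angle between $y$ and $u$. For real $w$,
\[
|y-wu|^2=(1-w|u|e^{i\theta})(1-w|u|e^{-i\theta}).
\]
So $w\mapsto g(y-wu)$ extends holomorphically to $|w||u|<1$. For each $\rho<1$, Cauchy's estimates give
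\[
|(u\cdot\pa_y)^mg|\le C_\rho\,m!\,(|u|/\rho)^m\quad\hbox{on }S.
\]
We also have $|\psi_m|\le F\max_\pm|H_\pm|^m$. Inserting these bounds in (\ref{deriv}) shows that $I$ is real analytic on $\U$. Its Taylor series at $0$ is the right side of (\ref{weak}).

Since $|\Psi_m|\le\psi R^{-m}$ on $S$, this series converges absolutely for $|x|<R$. Its sum is
\begin{equation}\label{J}
J(x)=\frac12\int_S\int_{-1}^1\psi(y)\,g\big(y-(\varphi+s\e\psi)(y)\,x\big)\,ds\,dS ,
\end{equation}
which is real analytic for $|x|<R$. The functions $I$ and $J$ agree near $0$, hence on the convex set $\U\cap\{|x|<R\}$. This proves (a).

\section{${\bf K}=-1$ and ${\bf K}=0$}

Let $\lambda\le0$. Let $\psi$ and $\varphi$ be positively homogeneous of degree one, with $\psi>0$ away from $0$, and put $h_\pm=\varphi\pm\e\psi$. Consider the condition
\begin{equation}\label{lip}
h_\pm(\eta+sx)-h_\pm(\eta)\le s\qquad(\eta\in\R^n,\ s\ge0,\ x\in\U).
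\end{equation}
It implies that $h_\pm$ are Lipschitz. As $\U$ is open, it also implies that $w\mapsto w-h_\pm(y+wx)$ increases with slope bounded below by a positive constant, locally uniformly in $x$. So Shen's equations
\begin{equation}\label{implicit}
H_\pm=h_\pm(y+xH_\pm)
\end{equation}
have unique solutions, and these are continuous. For fixed $x$, the map $y\mapsto\eta=y+xH_\pm$ is a homeomorphism fixing $0$, with inverse $\eta\mapsto\eta-h_\pm(\eta)x$. If $\lambda=0$, assume also that $\varphi$ is $C^1$ away from $0$. Put
\begin{equation}\label{Fdef}
F=\frac{H_+-H_-}{2\e}\quad(\lambda<0),\qquad
F=\frac{\psi(\eta)}{1-d\varphi_\eta(x)}\quad(\lambda=0).
\end{equation}
This function is positive for $y\ne0$. The following theorem extends the smooth results of \cite{Sh,Li,LLZ}.

\begin{thm}\label{nonpos}
The pair $\{\psi,\varphi\}$ belongs to a projective distance function on $\U$ satisfying {\rm (C)} with curvature $\lambda\le0$ if and only if
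\begin{enumerate}
\item[(i)] {\rm (\ref{lip})} holds, and $\varphi\in C^1(\R^n\setminus\{0\})$ in case $\lambda=0$;
\item[(ii)] the function $F$ in {\rm (\ref{Fdef})} is convex in $y$ for every $x\in\U$.
\end{enumerate}
The distance function is then the one induced by $F$.
\end{thm}

\pf Suppose first that $d$ is given, with $F$, $P$, $H_\pm$ as in Section 3. Define a measure on $\U\times(\R^n\setminus\{0\})\times\R$ by
\[
\mu(G)=\iint\langle G(x,y,\cdot)\rangle\,dx\,dy .
\]
Its support is $\{H_-\le w\le H_+\}$. By (\ref{moment}) and polynomial approximation in $w$, we have $\mu(G_{x^k}-wG_{y^k})=0$ for all test functions $G$. So $\mu$, its support and the boundary of its support are invariant under the local flows
\[
(x,y,w)\mapsto(x+tu,\,y-twu,\,w).
\]
An orbit in the support cannot reach $y=0$ while $x$ stays in $\U$. Indeed, $|w|\le C|y|$ there, and $y$ is constant if $w=0$. The boundary of the support consists of the graphs of $H_\pm$, which are disjoint if $\lambda<0$ and equal if $\lambda=0$. Hence each graph is invariant. Starting from $x=0$, we obtain
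\begin{equation}\label{char}
H_\pm(x,\eta-h_\pm(\eta)x)=h_\pm(\eta)\qquad(x\in\U,\ \eta\ne0).
\end{equation}

Let $h=h_\pm$, and suppose that $s'=h(\eta')-h(\eta)>s$, where $\eta'=\eta+sx$. By continuity we may take $\eta,\eta'\ne0$. The point $x'=(s/s')x$ lies in $\U$, and $\eta'-h(\eta')x'=\eta-h(\eta)x'$. Then (\ref{char}) gives $h(\eta')=h(\eta)$, a contradiction. This proves (\ref{lip}), and (\ref{char}) now shows that $H_\pm$ solve (\ref{implicit}).

Let $\lambda=0$ and $g\in C_c^\infty(\R^n\setminus\{0\})$. Taking $G=\chi(x)g(y+wx)$ shows that $\int F(x,y)g(y+xP)\,dy$ is independent of $x$. The Lipschitz change of variables $y=\eta-\varphi(\eta)x$ then gives
\[
\big(1-d\varphi_\eta(x)\big)\,F(x,\eta-\varphi(\eta)x)=\psi(\eta)\quad\hbox{for almost every }\eta .
\]
Letting $x$ run through a basis contained in $\U$, we see that $d\varphi$ agrees almost everywhere with a continuous function. So $\varphi$ is $C^1$ away from $0$. Thus (i) and (\ref{Fdef}) hold for all $\lambda\le0$, and (ii) follows from Lemma \ref{cont}.

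Conversely, assume (i) and (ii), and put $P=(H_++H_-)/2$. As long as $1-tH_\pm>0$, the number $H_\pm/(1-tH_\pm)$ solves (\ref{implicit}) at $(x+ty,y)$. Since the solutions are locally bounded, $1-tH_\pm$ stays positive along the chord. This gives (\ref{chord}) for $\lambda<0$. For $\lambda=0$ we use in addition Euler's identity, which gives $d\varphi_\eta(y)=P\,(1-d\varphi_\eta(x))$, and again obtain (\ref{chord}).

Define $\mu$ as before. By (\ref{implicit}) and (\ref{Fdef}), the change of variables $y=\eta-wx$ gives
\[
\mu(G)=\iint\big\langle G(x,\eta-wx,w)\big\rangle(0,\eta)\,d\eta\,dx .
\]
So $\mu(G_{x^k}-wG_{y^k})$ is the integral of an $x^k$-derivative, and vanishes. For $G$ independent of $w$, this says $F_{x^k}=(PF)_{y^k}$. As $DF=2PF$, this is (\ref{ham}). Lemmas \ref{hamel} and \ref{chordlem} complete the proof.
\qed

\noindent{\it Proof of Theorem \ref{main}(b)}: Suppose that $\U$ contains the ball $|x|<r$. For $y\in S$ and $|t|<r$, the denominator $(1-th_+(y))(1-th_-(y))$ in (\ref{chord}) is positive. Since $h_\pm$ are real, $|h_\pm(y)|\le1/r$. Hence $r\le R$.

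Suppose $R<\infty$. Choose $y_0\in S$ and $s_0=\pm1$ such that $w_0=(\varphi+s_0\e\psi)(y_0)$ has modulus $1/R$, and put $x_0=y_0/w_0$. Since $h_\pm$ are Lipschitz,
\[
|y-(\varphi+s\e\psi)(y)\,x_0|\le C(|y-y_0|+|s-s_0|).
\]
The set $S\times[-1,1]$ has dimension $n$, so the integral (\ref{J}) with $g=|y|^{-n-1}$ diverges at $x_0$. By Fatou's lemma, $J(\tau x_0)\to\infty$ as $\tau\uparrow1$. The series (\ref{weak}) therefore diverges at $\tau x_0$ for every $\tau>1$.
\qed

\begin{ex}\label{cube}{\rm
Take $\lambda=-1$ and $\psi=\varphi=\frac12\max_j|y^j|$. Then $2F$ is the Funk metric of the cube,
\[
2F(x,y)=\max_{j,\pm}\frac{\pm y^j}{1\mp x^j},
\]
and $R=1$. For $y=(1,1,0,\dots,0)$, the function $F(\cdot,y)$ is not differentiable at $0$, so (\ref{series}) cannot hold pointwise. Nevertheless (\ref{weak}) holds on the whole inscribed ball.}
\end{ex}

\section{${\bf K}=1$}

In this section we prove Theorem \ref{main}(c) and Theorem \ref{hull}. We rescale so that $\lambda=1$, and write $H=H_+=P+iF$. So far $H$ is only known to be continuous. By (\ref{split}), for every function $u$ holomorphic on $\HH$,
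\begin{equation}\label{entropy}
\pa_{x^k}\int_i^Hu(w)\,dw=\pa_{y^k}\int_i^Hw\,u(w)\,dw .
\end{equation}

Fix $k$, write $\xi=x^k$ and $\eta=y^k$, and freeze the other variables. By continuity, (\ref{entropy}) holds on each such slice. Let $G(\xi,\eta,w)$ be smooth, and holomorphic in $w\in\HH$. Expanding $G$ in powers of $(w-i)/(w+i)$, we find that the continuous form
\[
\omega=\Big(\int_i^HG\,dw\Big)d\eta+\Big(\int_i^HwG\,dw\Big)d\xi
\]
has distributional differential $\big(\int_i^H(G_\xi-wG_\eta)\,dw\big)\,d\xi\wedge d\eta$.

Take $G=1/(\eta-\eta_0+w(\xi-\xi_0))$. Then $\omega$ is closed away from $(\xi_0,\eta_0)$, so its integral is the same over all small circles enclosing that point. Orient these circles positively in the $(\eta,\xi)$-plane. For each $w\in\HH$, the function $1/G$ winds once around $0$ along them. Shrinking the circle, and using the continuity of $H$, we obtain the Cauchy formula
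\begin{equation}\label{cauchy}
H(\xi_0,\eta_0)=i+\frac1{2\pi i}\oint_\Gamma\int_i^{H(\xi,\eta)}\frac{d\eta+w\,d\xi}{\eta-\eta_0+w(\xi-\xi_0)}\,dw .
\end{equation}
For a fixed circle $\Gamma$, the right side is differentiable in $(\xi_0,\eta_0)$. Its derivatives are continuous in all the variables, including the frozen ones. Hence $H$ is $C^1$, and (\ref{entropy}) with $u=1$ is (\ref{burgers}).

Every solution is real analytic, by the following argument from \cite[\S3]{LLZ}. Since $\im H>0$, the map $\zeta=y+(x-x_0)H$ is a local diffeomorphism into $\C^n$ at $x=x_0$. By (\ref{burgers}), $dH$ is a complex linear combination of the forms $dy^k+H\,dx^k$, hence of the $d\zeta^k$. So locally $H=h(y+(x-x_0)H)$ with $h$ holomorphic, and the implicit function theorem applies.

By the compactness of $S$, the Taylor series of $F$ in $x$ converges uniformly for $y\in S$ and small $x$. By Lemma \ref{key} it is (\ref{series}). This completes the proof of Theorem \ref{main}.

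\bigskip

Now let $H$ be any solution, and put $T=1/H$. Equation (\ref{burgers}) and homogeneity give
\begin{equation}\label{Teq}
T_{y^k}=TT_{x^k},\qquad DT=-1 .
\end{equation}
Hence the point $z(x,y)=x+T(x,y)\,y\in\C^n$ is constant along oriented chords. Also, (\ref{chord}) holds for $F=\im H$ with $\lambda=1$, and so does (\ref{ham}). So, over a convex domain, $F$ induces a projective distance function satisfying (C) whenever it is convex in $y$. Note also that $H$ restricts to a solution on every affine plane.

\begin{lem}\label{curve}
Let $H$ be a solution over a convex domain in $\R^2$. Then $z$ embeds the space of oriented lines meeting the domain as a complex curve ${\cal C}\subset\C^2\setminus\R^2$. The complexification of each such line meets ${\cal C}$ transversally, in exactly two points.
\end{lem}

\pf A nonreal point $z$ lies on the complexification of just one real line, namely $\re z+\R\im z$. The vector $-\im z$ recovers the orientation. So the map is injective with a continuous inverse, and each line meets ${\cal C}$ once for each orientation.

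Choose affine coordinates in which the given line is the second axis and $0$ lies in the domain. The nearby line through $(c,0)$ with direction $(m,1)$ is sent to $(z_1,z_2)=(c+mT,T)$. At $c=m=0$ we have $dz_1=dc+T\,dm$, which is a real isomorphism onto $\C$. By (\ref{Teq}), $dz_2=T_c\,(dz_1-m\,dz_2)$. So near this point ${\cal C}$ is the graph of a holomorphic function of $z_1$.
\qed

\begin{lem}\label{triangle}
Let $H$ be a solution over an open set containing $[0,a]\cup[0,b]$, where $a\ne b$. Then its germ at $x=0$ extends to a solution over a convex domain containing $0$, $a$ and $b$.
\end{lem}

\pf Let the open set contain the $2r$-neighborhood of the two segments, and put $e=b-a$. On the convex set
\[
\Lambda=\{(\sigma,c,\xi):\ 0<c<\sigma<1,\ |\xi|<r\}
\]
define $p=\sigma a+\xi$, $q=\sigma b+\xi$ and $x=p+ce$. The points $x$ fill a convex domain $W$ containing $0$, $a$, $b$. Let $\Lambda_0$ be the part of $\Lambda$ where $\sigma<\sigma_0$. Here $\sigma_0$ is so small that $p$ and $q$ lie in a fixed compact subset of the ball $|x|<2r$.

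Let $y\notin\R e$, and write the points of the complexified plane through $p$ spanned by $e,y$ as $p+z_1e+z_2y$. Put $u_\theta=e\cos\theta+y\sin\theta$, and consider the two arcs $z(p,u_\theta)$ and $z(q,u_\theta)$, $0\le\theta\le\pi$. They have the same endpoints for parameters in $\Lambda_0$, hence, by analyticity, for all parameters in $\Lambda$. So they form a closed contour $\gamma$. On the first arc $z_1=T\cos\theta$, and on the second $z_1=\sigma+T\cos\theta$. Since $T$ is not real, $z_1\ne c$ on $\gamma$. Define
\begin{equation}\label{residue}
\tilde T=\oint_\gamma\frac{z_2\,dz_1}{z_1-c}\ \Big/\oint_\gamma\frac{dz_1}{z_1-c}.
\end{equation}
For parameters in $\Lambda_0$, the contour bounds a region of the curve in Lemma \ref{curve}. This region consists of the lines that cross the segment $(p,q)$ towards the side of $y$. The function $z_1-c$ has just one zero there. The zero is simple, and $z_2=T(x,y)$ at it. So on $\Lambda_0$ the denominator is $\pm2\pi i$ and $\tilde T=T(x,y)$. The denominator is continuous with values in $2\pi i\mathbb Z$, so it never vanishes. Thus $\tilde T$ is real analytic on $\Lambda\times(\R^n\setminus\R e)$.

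For $y$ in a narrow double cone about $\R e$, put $\kappa=c|e|^2/(e\cdot y)$. Then $x-\kappa y$ is close to $p$, and we define $\tilde T=T(x-\kappa y,y)-\kappa$. By (\ref{Teq}), this also equals $T(x,y)$ on $\Lambda_0$. By analyticity on $\Lambda$, the two definitions agree where both apply. For the same reason, $\tilde T$ is constant on the convex fibers of the linear map $(\sigma,c,\xi)\mapsto x$. So $\tilde T$ is a real analytic function on $W\times(\R^n\setminus\{0\})$ which equals $T$ near $x=0$. It is homogeneous and satisfies (\ref{Teq}).

It remains to show that $\tilde T$ is never real. Suppose $\tilde T(x_0,y_0)=\tau\in\R$. After moving $x_0$ slightly in the direction $y_0$, we may assume $\tau\ne0$. Put $o=x_0+\tau y_0$. On the connected set $W\setminus\{o\}$, the function $f(x)=\tilde T(x,(o-x)/\tau)-\tau$ satisfies
\[
f_{x^k}=-\tau^{-1}\tilde T_{x^k}\,f
\]
by (\ref{Teq}). It vanishes at $x_0$, so it vanishes identically. This is impossible near $x=0$, where $\im\tilde T<0$. Hence $1/\tilde T$ is a solution over $W$.
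\qed

\noindent{\it Proof of Theorem \ref{hull}}: We may assume that the given open set contains $0$. Let $\tilde\Omega$ be the union of all open sets, star-shaped about $0$, over which the germ of $H$ at $0$ extends. The extensions agree by analyticity, and $\tilde\Omega$ is convex by Lemma \ref{triangle}. The same argument shows that a solution over any star-shaped open set extends over its convex hull.

Let $\Omega\ni0$ be any connected open set over which the germ extends, and suppose $\Omega\not\subset\tilde\Omega$. Take a path in $\Omega$ from $0$ that leaves $\tilde\Omega$, and let $x_1$ be its first point outside $\tilde\Omega$. Let $B\subset\Omega$ be a ball about $x_1$. The two extensions agree near the path before $x_1$, hence on the convex set $B\cap\tilde\Omega$. They define a solution over $\tilde\Omega\cup B$. This set is star-shaped about $x_1$, so the solution extends over its convex hull. This contradicts the definition of $\tilde\Omega$, and the first assertion follows.

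For the converse, the round metric settles $\U=\R^n$, so let $\U\ne\R^n$. Choose a finite or infinite sequence of distinct affine functions $\ell_1,\ell_2,\dots$, positive on $\U$, with $\ell_j(0)=1$, whose zeros on $\pa\U$ form a dense subset of $\pa\U$. Put
\[
g_j(\zeta)=\int_0^1\frac{(s(1-s))^{j+2}}{s+\zeta}\,ds .
\]
This function is holomorphic outside $[-1,0]$ and vanishes at $\infty$. Integration by parts shows that its derivatives of order at most $j+1$ are bounded. On the other hand, $|g_j^{(j+2)}(\zeta)|\to\infty$ as $\zeta\downarrow0$.

Let $\hat\U\subset\R^{n+1}$ be the open cone over $\{1\}\times\U$, and let $L_j$ be the linear form with $L_j(1,x)=\ell_j(x)$. If $\im Z\in\hat\U$, then $Z_0$ and $L_j(Z)$ lie in $\HH$, so their ratio is not in $[-1,0]$. On this tube define
\[
f(Z)=\sum_j\delta_jZ_0^2\,g_j\big(L_j(Z)/Z_0\big).
\]
Given $\delta>0$, we can choose the $\delta_j>0$ so small that $f$ is holomorphic, $|\pa^\nu f|\le\delta|Z|^{2-|\nu|}$ for $|\nu|\le2$, and
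\begin{equation}\label{small}
\sum_j\delta_j(1+|d\ell_j|)^{j+1}\max_{k\le j+1}\sup|g_j^{(k)}|<\infty .
\end{equation}

For $X\in\hat\U$ and real $Y\notin\R X$, consider the equation $Z\cdot Z+f(Z)=0$ with $Z=Y+wX$ and $w\in\HH$. If $X,Y$ are orthonormal, it forces $|1+w^2|\le\delta(1+|w|^2)$. For small $\delta$, Rouch\'e's theorem then gives exactly one root $H(X,Y)$, which is simple and close to $i$. By implicit differentiation, the Hessian of $\im H$ in $Y$ is within $O(\delta)$ of the one for $f=0$. So it is positive definite on $\{X,Y\}^\perp$. Every other pair reduces to an orthonormal one by scaling and by adding a multiple of $X$ to $Y$.

Now take $X=(1,x)$ and $Y=(0,y)$. Implicit differentiation gives (\ref{burgers}). We obtain a solution over $\U$ for which $\im H$ is a Finsler metric, and $z=x+y/H$ satisfies
\begin{equation}\label{hyper}
1+z\cdot z+\sum_i\delta_i\,g_i(\ell_i(z))=0 .
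\end{equation}

Suppose that $H$ extends over a larger connected open set. That set contains a point $x_*\in\pa\U$ with $\ell_j(x_*)=0$ for some $j$. Choose $y\ne0$ with $d\ell_j(y)=0$, such that $d\ell_i(y)\ne0$ whenever $i<j$ and $d\ell_i$ is not proportional to $d\ell_j$. The curve $z(s)=z((1-s)x_*,y)$ is analytic at $s=0$, and $\ell_j(z(s))=s$. Insert it in (\ref{hyper}) for small $s>0$. For $i<j$, the number $\ell_i(z(0))$ is nonreal or positive, so these terms are analytic at $s=0$. By (\ref{small}), the sum over $i>j$ has bounded derivatives up to order $j+2$. Hence $g_j^{(j+2)}(s)$ is bounded as $s\downarrow0$, a contradiction.
\qed

\section{Metrics on the Whole Space}

In this section we prove Theorem \ref{entire}. Let $\U=\R^n$. If $\lambda\le0$, then $R=\infty$ by Theorem \ref{main}(b). Since $\psi>0$, this forces $\lambda=0$ and $\varphi=0$. Theorem \ref{nonpos} then gives $F(x,y)=\psi(y)$. So we may assume $\lambda=1$.

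We use the following form of Stoll's theorem \cite{St,Ch}: {\it a closed complex curve in $\C^2$ of finite Fubini--Study area is algebraic, and its area is its degree times the area of a line.}

\begin{prop}\label{liouville}
Every solution over $\R^n$ has the form {\rm (\ref{quadric})}, with $Q$ a quadratic form without nontrivial real zeros.
\end{prop}

\pf First let $n=2$. The modulus of $z(x,y)$ is at least the distance from $0$ to the line $x+\R y$. So the embedding in Lemma \ref{curve} is proper, and ${\cal C}$ is closed in $\C^2$. Put
\[
\rho(z)=\tfrac12\log(1+|z|^2),\qquad u(z)=\int\log|\xi_0+\xi_1z_1+\xi_2z_2|\,d\xi ,
\]
where $d\xi$ is the uniform probability measure on the unit sphere of $\R^3$. The difference $u-\rho$ is bounded, because the real or the imaginary part of a unit vector in $\C^3$ has length at least $1/\sqrt2$.

Both functions are subharmonic on ${\cal C}$. We normalize Riesz measures so that the logarithm of the modulus of a local coordinate has mass one. By Lemma \ref{curve} and Fubini's theorem, $u$ has total mass $2$ on ${\cal C}$. Let $0<\kappa<1$. For large $A$, the subharmonic function $\max(u,\kappa\rho+A)$ equals $\kappa\rho+A$ on any prescribed compact subset of ${\cal C}$. It equals $u$ outside a larger compact set, so its total mass is also $2$. Letting $\kappa\to1$, we see that $\rho$ has mass at most $2$.

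The mass of $\rho$ is the Fubini--Study area of ${\cal C}$ divided by that of a line. Hence ${\cal C}$ is algebraic of degree at most two. It meets real lines twice, so it is a conic. Write $h=H(0,\cdot)$. On the line $ty$, the two points of ${\cal C}$ are $t=1/h(y)$ and $t=-1/h(-y)$. So the defining polynomial of ${\cal C}$, normalized to be $1$ at the origin, is given on real vectors by
\begin{equation}\label{conic}
(1-h(y))(1+h(-y))=1+\big(h(-y)-h(y)\big)-h(y)h(-y).
\end{equation}

For general $n$, apply this to every plane through $0$. The function $h(-y)-h(y)$ is linear on each plane, hence linear. The function $h(y)h(-y)$ is continuous and satisfies the parallelogram law, hence is a quadratic form. So (\ref{conic}) is a quadratic polynomial on $\R^n$. It vanishes at every $z(x,y)$, because every line lies in a plane through $0$. Its homogenization $Q$ therefore satisfies (\ref{quadric}). Since $h(y)$ is nonreal for $y\ne0$, the form $Q$ has no nontrivial real zero.
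\qed

It remains to decide which forms $Q$ give a convex $F$. In dimension at least three, two real quadratic forms with no common nontrivial zero have a positive definite linear combination \cite{Ca}. After multiplying $Q$ by a constant, we may therefore assume $\re Q>0$. Simultaneous diagonalization gives the normal form in Theorem \ref{entire}, where the $\tan a_j$ are the eigenvalues of $\im Q$ relative to $\re Q$.

For independent $X,Y\in\R^{n+1}$, the polynomial $Q(Y+wX)$ has no real root. Deforming the $a_j$ to $0$ shows that it has exactly one root $H(X,Y)$ in $\HH$. Taking $X=(1,x)$ and $Y=(0,y)$ gives a solution over $\R^n$. Taking $X\in\mathbb S^n$ and $Y\perp X$ gives a positive analytic extension of $F=\im H$ to the sphere. Since $H(-X,-Y)=H(X,Y)$, convexity over $\R^n$ is equivalent to convexity over $\mathbb S^n$.

Let $X,Y,u$ span a three-dimensional real subspace $V$. Choose real coordinates on $V$ in which $Q=\sum e^{ib_j}Z_j^2$, with $-\pi/2<b_0\le b_1\le b_2<\pi/2$, and put $\beta=b_0+b_1+b_2$. We have
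\[
H=\frac{-Q(X,Y)+i\sqrt G}{Q(X)},\qquad G=Q(X)Q(Y)-Q(X,Y)^2=e^{i\beta}\sum_je^{-ib_j}\nu_j^2,
\]
where $\nu=X\times Y$. Write the last sum as $re^{-i\theta}$, with $r>0$ and $\theta\in[b_0,b_2]$. Deforming the $b_j$ to $0$ identifies the branch as $\sqrt G=\sqrt r\,e^{i(\beta-\theta)/2}$.

Regard $G$ as a quadratic form in $Y$. Sylvester's determinant identity gives
\[
G(Y)G(u)-G(Y,u)^2=Q(X)\,e^{i\beta}\det(X,Y,u)^2 .
\]
Hence the second derivative of $H$ in the direction $u$ is $ie^{i\beta}\det(X,Y,u)^2G^{-3/2}$, and that of $F$ is
\[
F_{uu}=\det(X,Y,u)^2\;r^{-3/2}\cos\frac{3\theta-\beta}2 .
\]
As $X,Y$ vary in $V$, the angle $\theta$ takes every value in $[b_0,b_2]$, and $|3\theta-\beta|<2\pi$. So $F_{uu}\ge0$ for all bases $X,Y,u$ of $V$ if and only if
\[
2b_2-b_0-b_1\le\pi,\qquad b_1+b_2-2b_0\le\pi .
\]
Strict positivity corresponds to strict inequalities.

By the interlacing of eigenvalues, $b_0\ge a_0$, $a_1\le b_1\le a_{n-1}$ and $b_2\le a_n$. The two left sides are therefore largest on the coordinate subspaces with indices $\{0,1,n\}$ and $\{0,n-1,n\}$, respectively. There they equal the left sides of (\ref{range}). This proves Theorem \ref{entire}.
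\qed

Proposition \ref{liouville} does not use the convexity of $F$. Combined with Theorem \ref{hull}, it shows that a projective Finsler metric with ${\bf K}=1$ on a connected open set contained in no half-space is given by a quadric.

\begin{ex}\label{rot}{\rm
Take $\psi=|y|\cos\alpha$ and $\varphi=|y|\sin\alpha$, with $|\alpha|<\pi/2$. This is the rotationally symmetric family of Bryant metrics in \cite[\S7]{Sh}. Here $Q=Z_0^2+e^{-2i\alpha}(Z_1^2+\dots+Z_n^2)$, so the solution exists over $\R^n$ for every $\alpha$. However, (\ref{range}) holds only for $|\alpha|\le\pi/4$; compare \cite{YZ}. For $|\alpha|>\pi/4$, the function $F$ is a Finsler metric near the origin, but is not convex on all of $\R^n$. For $|\alpha|=\pi/4$, its extension to the sphere is convex but not strongly convex.}
\end{ex}

\end{document}
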